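\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}

\title[Whittle's Conjecture for Birth--Death Bandits]{Whittle's Conjecture for Birth--Death Restless Bandits with Regime-Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whittle conjectured that his index policy is asymptotically optimal for ergodic restless bandit problems with many arms. The conjecture is false in general, and the general positive results assume that a mean-field equation has a global attractor. We prove the conjecture, without that assumption, for continuous-time birth--death arms with regime-switching, provided that activation pushes the arm downwards and the index is nondecreasing in the level. For $N$ finite arms of finitely many types, the total optimality gap is $O(\sqrt N)$, and it is exponentially small for all but finitely many budget fractions. For Markov-modulated queues with abandonments and convex increasing costs, we derive indexability and monotonicity from an auxiliary stopping game, and we obtain a gap $O(\sqrt N)$ even when all the queues are different.
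\end{abstract}

\maketitle

\subsection*{Keywords:} restless bandits; Whittle index; regime-switching; ergodic criterion; stopping games; asymptotic optimality.
\subsection*{MSC subject classification:} 90C40, 93E20, 60J27, 60G40, 90B22.

\section{Introduction}

In a restless bandit problem a controller observes $N$ Markov chains, called arms, and must keep $m$ of them active at all times. The problem is computationally intractable in general \cite{PT}. Whittle \cite{W} proposed to replace the constraint by a price of activation, so that the arms decouple. The price at which both actions are optimal in a given state is the \emph{index} of that state, and the \emph{index policy} activates the $m$ arms with the largest indices. He conjectured that its long-run average cost per arm approaches the optimum as $N\to\infty$ with $m/N$ fixed.

Weber and Weiss \cite{WW} found a counterexample with four states. They also proved the conjecture under the hypothesis that the mean-field equation of the index policy has a globally attracting equilibrium. This hypothesis is hard to verify, and it is often only tested numerically. In queueing applications the arms are typically birth--death processes, possibly in a random environment, and the index increases with the queue length \cite{AGNO,LAV15,LAV16,DAV}. To our knowledge, it has remained open whether Whittle's conjecture holds for arms with this structure.

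\subsection{Our results}
We consider arms whose level moves by unit steps, at rates which depend on the action and on a Markov chain, the regime of the arm. Activation increases the downward rate, decreases the upward rate, or both.

The first result (Theorem \ref{thm:F}) concerns finite arms of finitely many types, with arbitrary costs. If the index is nondecreasing in the level and the associated threshold rules are unichain, then the total cost of the index policy exceeds the optimum by at most $C\sqrt N$. Outside a finite set of values of $m/N$, the gap is exponentially small.

The second result (Theorem \ref{thm:Q}) concerns unbounded queues with abandonments and convex increasing holding costs. All rates and costs may depend on the regime, and no two queues need to be alike. Here nothing is assumed about the index: we prove that it exists and is monotone (Proposition \ref{prop:index}), and that the gap is again at most $C\sqrt N$. The constant does not depend on the regime chains.

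The approach comes from the work of Dianetti, Ferrari and Tzouanas \cite{DFT} on ergodic mean-field games of singular control. They obtain the potential of an ergodic problem with regime-switching by integrating the value of a Dynkin game. The remainder depends only on the regime, and its average is the ergodic value. They then show that the optimal barriers are monotone in the scalar interaction parameter, and compare the corresponding reflected processes. We follow this scheme with the price of activation as the parameter. A further argument is needed because the index policy couples the arms at every instant. We compare the $N$-arm system with a sequence of systems of independent arms, each of which uses a fixed fraction of the budget left over by the previous one. The error may be multiplied by a constant at each step, but the errors created at early steps are so small that the sum is of order $\sqrt N$.

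\subsection{Related literature}
The attractor hypothesis is known to hold for arms with three states \cite{WW2,HG}. Verloop \cite{V} extended the theorem of Weber and Weiss to several classes and to other priority policies, and verified the hypothesis for a multi-class queue with abandonments and linear costs. Fu, Moran and Taylor \cite{FMT} proved asymptotic optimality of index policies in a particular resource allocation model. Gast, Gaujal and Yan \cite{GGY} obtained the exponential rate under attractor and non-degeneracy hypotheses. Other policies, which are not index policies, achieve a gap $O(\sqrt N)$ for finite arms without an attractor \cite{HXCW,ZHW}.

Indices for birth--death arms were studied by Ni\~no-Mora \cite{NM} and by Larra\~naga, Ayesta and Verloop \cite{LAV15,LAV16}; the paper \cite{LAV15} treats abandonments and convex costs without regimes. Duran, Ayesta and Verloop \cite{DAV} proved indexability for a Markov-modulated queue with abandonments and linear costs. The connection between ergodic singular control and stopping games was developed further by Calvia, Cannerozzi and Ferrari \cite{CCF}. Order-preserving couplings, and the use of ordered barriers to prove convergence, are classical; see \cite{L,S}. Our arguments rely on continuous time and unit jumps, and they do not apply to arms which are reset upon activation.

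\subsection{Organization of the paper}
Section \ref{sec:setting} introduces the model. Section \ref{sec:single} solves the ergodic problem of a single queue. Section \ref{sec:stat} studies the stationary behavior of the index policy, and Section \ref{sec:main} contains the two main theorems. Appendices \ref{app:A} and \ref{app:B} collect the technical proofs.

\section{Probabilistic setting}\label{sec:setting}

Fix integers $0<m<N$. Arm $k\in\{1,\dots,N\}$ has a level $X^k$, with values in $\mathbb X_k=\{0,\dots,\ell_k\}$ or $\mathbb X_k=\mathbb N_0$, and a regime $Y^k$. The regimes are independent irreducible continuous-time Markov chains on finite sets $\mathbb Y_k$, and they are not affected by the controller. We omit $k$ when discussing one arm. We write $Q=(q_{ij})$ for the generator of $Y$, $p$ for its invariant law, and $z=(x,i)$ for a state of the arm.

Under the action $a\in\{0,1\}$ (passive or active), the level jumps up at rate $\lambda^a(x,i)$ and down at rate $d^a(x,i)$, and cost accrues at rate $h^a(x,i)$. The rates of jumps which would leave $\mathbb X$ vanish. The generator is
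\[
\LL^af(x,i)=\lambda^a(x,i)[f(x+1,i)-f(x,i)]+d^a(x,i)[f(x-1,i)-f(x,i)]+\sum_jq_{ij}f(x,j).
\]
Throughout the paper we assume that activation pushes downwards:
\begin{equation}\label{eq:push}
\lambda^1\le\lambda^0,\qquad d^1\ge d^0 .
\end{equation}

We use the following construction. To each arm, level and direction we attach an independent Poisson random measure on $(0,\infty)^2$ with Lebesgue intensity. An arm at level $x$ jumps in a given direction at time $t$ if the corresponding measure has an atom $(t,u)$ with $u$ not exceeding the current rate. We can then run several \emph{copies} of an arm under different actions, with the same regime and the same measures. Copies at different levels never jump simultaneously. By \eqref{eq:push}, if a passive copy and an active copy are at the same level, the next jump cannot take the active one above the passive one.

\subsection{The ergodic restless bandit problem}
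A policy is a predictable $\{0,1\}^N$-valued process $\mathbf a=(a^k_t)$ with $\sum_ka^k_t=m$. For a fixed, arbitrary initial state, set
\[
J(\mathbf a):=\limsup_{T\uparrow\infty}\frac1T\,\E\int_0^T\sum_{k=1}^Nh_k^{a^k_t}(X^k_t,Y^k_t)\,dt,\qquad J^*:=\inf_{\mathbf a}J(\mathbf a).
\]

\begin{definition}[Indexability]\label{def:index}
An arm is indexable, with index $W:\mathbb X\times\mathbb Y\to\mathbb R$, if for every price $\nu\in\mathbb R$ there are a number $g(\nu)$ and a function $V^\nu$ of at most polynomial growth such that
\begin{equation}\label{eq:bellman}
\min_{a\in\{0,1\}}\big\{h^a+\nu a+\LL^aV^\nu\big\}=g(\nu),
\end{equation}
and the advantage $B^\nu:=(h^0+\LL^0V^\nu)-(h^1+\nu+\LL^1V^\nu)$ has the same sign as $W-\nu$ at every state. In particular, $B^\nu(z)=0$ exactly when $W(z)=\nu$.
\end{definition}

The \emph{index policy} $\mathbf a^W$ activates the $m$ arms with the largest current indices. Ties are broken in favor of the smaller label $k$.

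Set $R^\nu(z,0):=B^\nu(z)^+$ and $R^\nu(z,1):=B^\nu(z)^-$. Then \eqref{eq:bellman} reads
\begin{equation}\label{eq:regret}
h^a+\nu a+\LL^aV^\nu=g(\nu)+R^\nu(\cdot,a),\qquad R^\nu\ge0 .
\end{equation}
Under either assumption below, the moments of the levels are bounded uniformly in time and in the policy. Summing \eqref{eq:regret} over the arms and applying Dynkin's formula gives Whittle's lower bound
\begin{equation}\label{eq:Gamma}
J^*\ge\Gamma:=\sup_{\nu\in\mathbb R}\Big(\sum_{k=1}^Ng_k(\nu)-\nu m\Big).
\end{equation}

\subsection{Assumptions and examples}
We work under one of the following two assumptions.

\begin{assumption}[Finite arms]\label{ass:F}
Each arm belongs to one of finitely many types, which do not depend on $N$. For each type:
\begin{enumerate}
\item $\mathbb X$ is finite and the arm is indexable;
\item $x\mapsto W(x,i)$ is nondecreasing for every $i$;
\item for every $\nu$, the rule which activates the arm on $\{W>\nu\}$ yields a Markov chain with a single recurrent class.
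\end{enumerate}
\end{assumption}

Since $W$ takes finitely many values, (3) also covers the sets $\{W\ge\nu\}$. For a function $f$ of $(x,i)$ we write $f'(x,i):=f(x,i)-f(x-1,i)$ for $x\ge1$.

\begin{assumption}[Queues]\label{ass:Q}
There are constants $\Lambda,r\ge1$ and $\theta,\alpha>0$ such that $m\ge\alpha N$ and every arm has $\mathbb X=\mathbb N_0$,
\[
\lambda^a(x,i)=\lambda(i),\qquad d^a(x,i)=d(x,i)+a\,\mu(i)\one_{\{x\ge1\}},\qquad h^a=h,
\]
where, for every $i$:
\begin{enumerate}
\item $0\le\lambda(i)\le\Lambda$ and $\mu(i)\in\{0\}\cup[\Lambda^{-1},\Lambda]$;
\item $d(\cdot,i)$ is concave, $d(0,i)=0$ and $\theta\le d'\le\Lambda$;
\item $h(\cdot,i)$ is convex, $h'\ge\Lambda^{-1}$ and $0\le h(x,i)\le\Lambda(1+x)^r$.
\end{enumerate}
The data $\lambda,\mu,d,h,\mathbb Y,Q$ may be different for every arm.
\end{assumption}

Under Assumption \ref{ass:Q}, the level is dominated, for any policy, by an $M/M/\infty$ queue with arrival rate $\Lambda$ and service rate $\theta$. The invariant law of that queue is Poisson with mean $\Lambda/\theta$.

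\begin{remark}
The basic example is $d(x,i)=\theta_ix$: there are $N$ classes of impatient customers and $m$ servers, and each class can be given at most one server. A regime with $\mu(i)=0$ describes a channel which is switched off. Queues with $d\equiv0$ are not covered.
\end{remark}

In what follows, $C$ denotes a constant which may change from line to line. It depends only on the list of types under Assumption \ref{ass:F}, and only on $\Lambda,r,\theta,\alpha$ under Assumption \ref{ass:Q}.

\section{The ergodic control problem of a single queue}\label{sec:single}

In this section Assumption \ref{ass:Q} holds, and we solve \eqref{eq:bellman} for one arm.

\subsection{An auxiliary stopping game}
As in \cite{DFT}, we first look for the increment of the potential. For $\nu\ge0$ and $x\ge1$, set
\begin{align*}
\HH_\nu f(x,i):={}&h'(x,i)+\lambda(i)[f(x+1,i)-f(x,i)]+d(x-1,i)[f(x-1,i)-f(x,i)]\\
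&+\sum_jq_{ij}f(x,j)-d'(x,i)f(x,i)-\Big(\mu(i)f(x,i)-\max\{\nu,\mu(i)f(x-1,i)\}\Big)^+ .
\end{align*}
The equation $\HH_\nu v=0$ is the dynamic programming equation of a zero-sum game. The underlying chain jumps up at rate $\lambda(i)$ and down at rate $d(x-1,i)$, the running payoff is $h'$, and the discount rate is $d'\ge\theta$. At the rings of a clock of rate $\mu(i)$, the minimizer may ask to stop. The maximizer then either collects $\nu/\mu(i)$, which ends the game, or lets it continue from $x-1$. The payoff at level $0$ is zero. We shall only use the equation, not this interpretation.

\begin{proposition}\label{prop:game}
For every $\nu\ge0$ there is a unique function $v^\nu$ of at most polynomial growth with $v^\nu(0,\cdot)=0$ and $\HH_\nu v^\nu=0$. Moreover:
\begin{enumerate}
\item $0<v^\nu(x,i)\le C(1+x)^r$ for $x\ge1$, with $C$ independent of $\nu$;
\item $v^\nu(x,i)$ is nondecreasing in $x$ and in $\nu$;
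\item for $x\ge1$, the map $\nu\mapsto v^\nu(x,i)/\nu$ is continuous and strictly decreasing on $(0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\subsection{The solution to the ergodic problem}
Suppose that $x\ge1$ and $\mu(i)>0$. By Proposition \ref{prop:game}, the ratio $v^\nu(x,i)/\nu$ decreases continuously and strictly from $+\infty$ to $0$. We define $W(x,i)$ as the unique $\nu>0$ for which $\mu(i)v^\nu(x,i)=\nu$. In the remaining states we set $W(x,i):=0$.

\begin{proposition}\label{prop:index}
The arm is indexable with index $W$. The index is nondecreasing in $x$, and $0\le W(x,i)\le C(1+x)^r$. For $\nu\ge0$ one can take $V^\nu$ with $(V^\nu)'=v^\nu$, and then $B^\nu=\mu v^\nu-\nu$.
\end{proposition}

\begin{proof}
Fix $\nu\ge0$, write $v=v^\nu$, and set
\[
U(x,i):=\sum_{y=1}^xv(y,i),\qquad \gamma:=h+\LL^0U-(\mu v-\nu)^+ .
\]
Since $v$ is nondecreasing in $x$, the positive part in the definition of $\HH_\nu v(x,i)$ equals
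\[
(\mu(i)v(x,i)-\nu)^+-(\mu(i)v(x-1,i)-\nu)^+ .
\]
Also, $\LL^0U(x,i)=\lambda(i)v(x+1,i)-d(x,i)v(x,i)+\sum_jq_{ij}U(x,j)$. It follows that $\gamma'=\HH_\nu v=0$, so that
\[
\gamma(x,i)=\gamma(i):=h(0,i)+\lambda(i)v(1,i).
\]
Set $g(\nu):=\sum_ip(i)\gamma(i)$. By irreducibility, the equation $QK=g(\nu)-\gamma$ has a solution $K:\mathbb Y\to\mathbb R$. The function $V^\nu:=U+K$ satisfies $\LL^1V^\nu=\LL^0V^\nu-\mu v$ and
\begin{equation}\label{eq:hjb}
h+\LL^0V^\nu-(\mu v^\nu-\nu)^+=g(\nu).
\end{equation}
This is \eqref{eq:bellman}, with $B^\nu=\mu v^\nu-\nu$. By the definition of $W$, this quantity has the sign of $W-\nu$. For $\nu<0$ we take $V^\nu:=V^0$ and $g(\nu):=g(0)+\nu$; then both $B^\nu$ and $W-\nu$ are positive. Finally, the monotonicity and the bound for $W$ follow from (2) and (1) of Proposition \ref{prop:game}.
\end{proof}

\section{Analysis of the stationary distribution}\label{sec:stat}

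From now on either Assumption \ref{ass:F} or Assumption \ref{ass:Q} holds. We denote by $X=(X^k)$ the levels under the index policy, and by $a^k$ the corresponding actions.

\subsection{Threshold rules}
For $\nu\in\mathbb R$ and $l\in\{0,\dots,N\}$, let $A(\nu,l)=(A_1,\dots,A_N)$ be given by
\[
A_k:=\{W_k\ge\nu\}\quad\text{if }k\le l,\qquad A_k:=\{W_k>\nu\}\quad\text{if }k>l .
\]
Let $\mathcal A$ consist of these tuples and of the empty tuple $\emptyset$. It is totally ordered by componentwise inclusion. Each $A_k$ is an \emph{upper set}: if it contains $(x,i)$, then it contains $(y,i)$ for all $y\ge x$.

For $A\in\mathcal A$, let $Z^{k,A}$ be the copy of arm $k$ which starts from the same level as $X^k$ and is active exactly when $(Z^{k,A},Y^k)\in A_k$. The pairs $(Z^{k,A},Y^k)$, $k=1,\dots,N$, are independent Markov chains. Each has a unique invariant law $\pi^A_k$. We denote by $H_k(A)$ its mean cost rate, and we set
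\[
D_k(A):=\pi_k^A(A_k),\qquad D(A):=\sum_kD_k(A),\qquad s(A):=m-D(A).
\]
Thus $s(A)$ is the part of the budget which the rule $A$ leaves unused on average. Integrating \eqref{eq:regret} gives, for every $\nu$,
\begin{equation}\label{eq:lagr}
H_k(A)+\nu D_k(A)=g_k(\nu)+\sum_z\pi^A_k(z)R_k^\nu\big(z,\one_{A_k}(z)\big).
\end{equation}
The last sum vanishes if $A=A(\nu,l)$.

The process $X$, the regimes and any finite number of these copies form a Markov chain. From now on, $\PP$ and $\E$ refer to the Ces\`aro limit of its law, and we drop the time index. This limit exists and is invariant, because the chain is either finite or dominated by $M/M/\infty$ queues. All moments converge, and the generator applied to a function of polynomial growth has mean zero under $\PP$. In particular,
\[
J(\mathbf a^W)=\E\sum_kh_k^{a^k}(X^k,Y^k).
\]
Under $\PP$, the pairs $(Z^{k,A},Y^k)$ have joint law $\bigotimes_k\pi_k^A$. By \eqref{eq:push} and the construction of the copies,
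\begin{equation}\label{eq:order}
X^k\le Z^{k,\emptyset},\qquad\text{and}\qquad Z^{k,A'}\le Z^{k,A}\quad\text{if }A\subset A'.
\end{equation}

Let $M_A(X):=\#\{k:(X^k,Y^k)\in A_k\}$. The index policy ranks every arm which is in $A$ ahead of every arm which is not. Hence exactly $(M_A(X)-m)^+$ arms in $A$ are passive, and exactly $(m-M_A(X))^+$ arms outside $A$ are active. We call an arm \emph{denied} (for $A$) if it is in $A$ and passive. The mean number of denied arms is
\[
\delta(A):=\E\big(M_A(X)-m\big)^+ .
\]

We now fix a range $A^\flat\subset A^\sharp$ of rules. Under Assumption \ref{ass:F}, we let $A^\flat:=\emptyset$, and $A^\sharp$ is the tuple of full state spaces. Under Assumption \ref{ass:Q}, Proposition \ref{prop:index} and the Poisson bound give a constant $C_1=C_1(\Lambda,r,\theta)$ with
\begin{equation}\label{eq:moment}
\E\,W_k(Z^{k,\emptyset},Y^k)^2\le C_1^2\qquad\text{for all }k .
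\end{equation}
In that case we set $\bar\nu:=2C_1/\alpha$, $A^\flat:=A(\bar\nu,0)$ and $A^\sharp:=A(0,0)$. In both cases, by Markov's inequality in the second one,
\begin{equation}\label{eq:start}
\sum_k\pi_k^\emptyset(A^\flat_k)\le m/2 .
\end{equation}

The next result contains the two estimates on which the rest of the argument is based. The first says that an arm can rise above its threshold copy only by being denied. The second says that enlarging a rule consumes, in the long run, a fixed fraction of the budget that it consumes immediately.

\begin{proposition}\label{prop:two}
There is a constant $L\ge1$, with the same dependence as $C$, such that for every $k$:
\begin{enumerate}
\item $\PP(X^k>Z^{k,A})\le L\,\PP\big((X^k,Y^k)\in A_k,\ a^k=0\big)$ for all $A\in\mathcal A$;
\item $\pi_k^A(A'_k\setminus A_k)\le L\big(D_k(A')-D_k(A)\big)$ for all $A,A'\in\mathcal A$ with $A^\flat\subset A\subset A'\subset A^\sharp$.
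\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

\subsection{The number of denied arms}
We use Hoeffding's inequality \cite{H}: if $S$ is a sum of $N$ independent $\{0,1\}$-valued random variables, then $\PP(S-\E S\ge t)\le e^{-2t^2/N}$ for $t\ge0$. For $A,A'\in\mathcal A$ we set
\[
I(A',A):=\sum_k\pi^A_k(A'_k),\qquad\text{so that}\quad I(A,A)=D(A).
\]

\begin{lemma}\label{lem:step}
For $A,A'\in\mathcal A$ and $I=I(A',A)$,
\[
\delta(A')\le L\,\delta(A)+(I-m)^++\sqrt N\exp\Big(-\frac{2((m-I)^+)^2}{N}\Big).
\]
\end{lemma}

\begin{proof}
Let $S:=\#\{k:(Z^{k,A},Y^k)\in A'_k\}$. Since the $A_k'$ are upper sets,
\[
M_{A'}(X)\le S+\#\{k:X^k>Z^{k,A}\}.
\]
By Proposition \ref{prop:two}(1), the last term has mean at most $L\delta(A)$. The variable $S$ is a sum of independent indicators and has mean $I$. With $b:=(m-I)^+$, we get
\[
\E(S-m)^+\le(I-m)^++\int_0^\infty e^{-2(b+t)^2/N}dt\le(I-m)^++\sqrt N\,e^{-2b^2/N}.\qedhere
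\]
\end{proof}

\begin{proposition}\label{prop:chain}
Suppose that $m\ge4\sqrt N$, and let $A^*\in\mathcal A$ satisfy $A^\flat\subset A^*\subset A^\sharp$. Then there is $A\in\mathcal A$ with $A^\flat\subset A\subset A^*$ such that either $A=A^*$ or $s(A)<4\sqrt N$, and
\[
\delta(A)\le C\sqrt N\exp\Big(-\frac{(s(A)^+)^2}{4N}\Big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: A sequence of rules.} We construct $A^0\subset A^1\subset\dots\subset A^n$ such that, with $s_j:=s(A^j)$,
\begin{equation}\label{eq:margin}
I(A^j,A^{j-1})\le m-s_{j-1}/2,\qquad 1\le j\le n .
\end{equation}
Take $A^0:=\emptyset$ and $A^1:=A^\flat$. Then $s_0=m\ge s_1$, and \eqref{eq:margin} for $j=1$ is \eqref{eq:start}. We stop at the first $n\ge1$ for which $A^n=A^*$ or $s_n<4\sqrt N$.

Suppose that $j\ge2$ and that we have not stopped at $j-1$. Write $t:=m-s_{j-1}/2>0$ and $I(\cdot):=I(\cdot,A^{j-1})$. If $I(A^*)\le t$, we take $A^j:=A^*$; then $s_j\le s_{j-1}$ by Proposition \ref{prop:two}(2).

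Otherwise $0<t<N$. The function $\nu\mapsto I(A(\nu,0))$ is nonincreasing and right-continuous, with limits $N$ and $0$ at $-\infty$ and $+\infty$. Its left limit at $\nu$ is $I(A(\nu,N))$. Hence there is $\nu$ with $I(A(\nu,0))\le t\le I(A(\nu,N))$. Increasing $l$ by one changes $I(A(\nu,l))$ by at most one. We can therefore choose $A^j=A(\nu,l)$ with $t-1\le I(A^j)\le t$. Since $s_{j-1}\ge4$,
\[
I(A^j)-I(A^{j-1})\ge s_{j-1}/2-1\ge s_{j-1}/4 .
\]
As $\mathcal A$ is totally ordered, this inequality and $I(A^j)<I(A^*)$ give $A^{j-1}\subset A^j\subset A^*$. Summing Proposition \ref{prop:two}(2) over $k$, we obtain
\begin{equation}\label{eq:geom}
s_j\le s_{j-1}/\rho,\qquad\text{where }\rho:=\Big(1-\frac1{4L}\Big)^{-1}>1 .
\end{equation}
In particular, the construction stops after finitely many steps.

\textbf{Step 2: Summing the errors.} We have $s_{n-1}\ge\max\{4\sqrt N,s_n\}$. Inequality \eqref{eq:geom} holds for $2\le j\le n-1$, and $s_0\ge s_1$. Hence, for $0\le u\le n-1$, we have $s_{n-1-u}\ge\rho^{(u-1)^+}s_{n-1}$, and so
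\[
\frac{s_{n-1-u}^2}{2N}\ge\frac{(s_n^+)^2}{4N}+4\rho^{2(u-1)^+}.
\]
By Lemma \ref{lem:step} and \eqref{eq:margin},
\[
\delta(A^j)\le L\,\delta(A^{j-1})+\sqrt N\,e^{-s_{j-1}^2/(2N)},\qquad\delta(A^0)=0 .
\]
Iterating this inequality yields
\[
\delta(A^n)\le\sqrt N\,e^{-(s_n^+)^2/(4N)}\sum_{u=0}^\infty L^u\exp\big(-4\rho^{2(u-1)^+}\big).
\]
The series converges and depends only on $L$. The claim follows with $A:=A^n$.
\end{proof}

\section{The $N$-arm system and approximate optimality}\label{sec:main}

\subsection{Finite arms}
Let Assumption \ref{ass:F} hold. As $\nu$ decreases through the finitely many values of the indices, $D(A(\nu,\cdot))$ goes from $0$ to $N$. Hence one of these values, which we call $\nu^*$, satisfies
\[
D(A^-)\le m\le D(A^+),\qquad\text{where }A^-:=A(\nu^*,0),\quad A^+:=A(\nu^*,N).
\]
We set $\sigma:=\min\{m-D(A^-),\,D(A^+)-m\}\ge0$.

\begin{theorem}\label{thm:F}
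Under Assumption \ref{ass:F}, for all $0<m<N$ and every initial state,
\[
0\le J(\mathbf a^W)-J^*\le J(\mathbf a^W)-\Gamma\le C\sqrt N\exp\Big(-\frac{\sigma^2}{4N}\Big).
\]
In particular, $(J(\mathbf a^W)-J^*)/N\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Reduction to two counts.} By \eqref{eq:regret},
\[
J(\mathbf a^W)=\sum_kg_k(\nu^*)-\nu^*m+\E\sum_kR^{\nu^*}_k\big((X^k,Y^k),a^k\big).
\]
The $k$-th term of the last sum is at most $C$. It vanishes unless arm $k$ is passive and in $A^-$, or active and outside $A^+$. Therefore
\begin{equation}\label{eq:twocounts}
J(\mathbf a^W)-\Gamma\le C\Big(\delta(A^-)+\E\big(m-M_{A^+}(X)\big)^+\Big).
\end{equation}

\textbf{Step 2: The first count.} We claim that
\begin{equation}\label{eq:first}
\delta(A^-)\le C\sqrt N\exp\big(-s(A^-)^2/(4N)\big).
\end{equation}
If $m\ge4\sqrt N$, let $A$ be given by Proposition \ref{prop:chain} with $A^*=A^-$. Otherwise let $A:=\emptyset$. If $A=A^-$, then \eqref{eq:first} holds.

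If $A\ne A^-$, then $\delta(A)\le C\sqrt N$ and $0\le s(A^-)\le s(A)<4\sqrt N$. By Proposition \ref{prop:two}(2),
\[
I(A^-,A)\le D(A)+L\big(D(A^-)-D(A)\big)\le m+4L\sqrt N .
\]
Lemma \ref{lem:step} now gives $\delta(A^-)\le C\sqrt N$. This is \eqref{eq:first}, because the exponential there is at least $e^{-4}$.

\textbf{Step 3: The second count.} Reverse the order of the levels and of the labels, and exchange the two actions. The new arms satisfy \eqref{eq:push} and Assumption \ref{ass:F}, with index $-W_k(\ell_k-x,i)$. With budget $N-m$, their index policy activates exactly the arms which $\mathbf a^W$ leaves passive. The role of $A^-$ is now played by the complement of $A^+$, whose unused budget is $D(A^+)-m$. Step 2 for the new system gives
\[
\E\big(m-M_{A^+}(X)\big)^+\le C\sqrt N\exp\big(-(D(A^+)-m)^2/(4N)\big).
\]
We conclude by \eqref{eq:twocounts} and \eqref{eq:Gamma}.
\end{proof}

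\begin{remark}[On the rate]
Let the proportions of the types and the ratio $m/N$ converge. The finitely many numbers $D(A(\nu,0))/N$ then converge as well. Unless $\lim m/N$ is one of their limits, $\sigma$ grows linearly in $N$, and the gap is exponentially small.

In the exceptional case, the order $\sqrt N$ cannot be improved as a bound on $J(\mathbf a^W)-\Gamma$. Take $\mathbb X=\{0,1\}$, one regime, both jump rates equal to one under both actions, $h^a(x)=-ax$ and $m=N/2$. Then $W(x)=x$, $\Gamma=-N/2$ and $J(\mathbf a^W)-\Gamma=\E(N/2-S)^+$, where $S$ is binomial with parameters $N$ and $1/2$.
\end{remark}

\subsection{Heterogeneous queues}

\begin{theorem}\label{thm:Q}
Under Assumption \ref{ass:Q}, every arm is indexable and, for every initial state,
\[
0\le J(\mathbf a^W)-J^*\le J(\mathbf a^W)-\Gamma\le C\sqrt N,
\]
where $C$ depends only on $\Lambda,r,\theta$ and $\alpha$.
\end{theorem}

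\begin{proof}
Indexability is Proposition \ref{prop:index}. If $m<4\sqrt N$, then $N<16/\alpha^2$, and the bound follows from $\Gamma\ge\sum_kg_k(0)\ge0$ and $J(\mathbf a^W)\le CN$. We may therefore assume that $m\ge4\sqrt N$.

\textbf{Step 1: A nearly optimal threshold rule.} Apply Proposition \ref{prop:chain} with $A^*=A^\sharp$. We obtain a rule $A$ with $\delta(A)\le C\sqrt N$. Since $A^\flat\subset A\subset A^\sharp$, we can write $A=A(\nu,l)$ with $0\le\nu\le\bar\nu$, and we take $\nu=0$ if $A=A^\sharp$. Thus $\nu=0$ or $s(A)<4\sqrt N$. By \eqref{eq:lagr},
\begin{equation}\label{eq:Hbound}
\sum_kH_k(A)=\sum_kg_k(\nu)-\nu m+\nu s(A)\le\Gamma+4\bar\nu\sqrt N .
\end{equation}

\textbf{Step 2: The cost of being denied.} Fix an arm, write $Z=Z^{k,A}$ and $v=v^\nu$, and omit $k$ and the regime from the notation. Let $a$ and $b$ be the actions applied to $X$ and to $Z$. Consider
\[
F:=\big(V^\nu(X)-V^\nu(Z)\big)\one_{\{X>Z\}} .
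\]
If $X>Z$, then $X\ge Z$ after the next jump. By \eqref{eq:hjb}, the drift of $F$ is then
\[
\LL^aV^\nu(X)-\LL^bV^\nu(Z)=-\big(h(X)-h(Z)\big)+(\mu v(X)-\nu)^+-a\mu v(X)+\nu b .
\]
If $X\notin A_k$, then $b=0$ and $(\mu v(X)-\nu)^+=0$, so the last three terms have a nonpositive sum. If $X\in A_k$, then $\mu v(X)\ge\nu$, and their sum is at most $(1-a)\mu v(X)$.

If $X=Z$, then $F$ can increase only when the arm is denied, and its drift is at most $\mu v(X)$. If $X<Z$, the drift is zero. Finally, on $A_k$ we have $\nu\le W$ and $W>0$, so that $\mu v^\nu\le W$ by Proposition \ref{prop:game}(2) and the definition of $W$. Since the drift of $F$ has mean zero, we obtain
\begin{equation}\label{eq:denialcost}
\E\big(h_k(X^k,Y^k)-h_k(Z^{k,A},Y^k)\big)^+\le\E\big[W_k(X^k,Y^k)\one_{\{k\text{ is denied}\}}\big].
\end{equation}

\textbf{Step 3: Conclusion.} The denied arms with index at most $\bar\nu$ contribute at most $\bar\nu\delta(A)$ to the sum of \eqref{eq:denialcost} over $k$. An arm with index larger than $\bar\nu$ can be passive only if $M_{A^\flat}(X)>m$. By \eqref{eq:order}, this implies the event
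\[
G:=\big\{\#\{k:(Z^{k,\emptyset},Y^k)\in A_k^\flat\}>m\big\}.
\]
By \eqref{eq:start} and Hoeffding's inequality, $\PP(G)\le e^{-\alpha^2N/2}$. Using \eqref{eq:order}, the monotonicity of the index, \eqref{eq:moment} and the Cauchy--Schwarz inequality, we see that such arms contribute at most $C_1Ne^{-\alpha^2N/4}$. Together with \eqref{eq:Hbound}, this gives
\[
J(\mathbf a^W)\le\Gamma+4\bar\nu\sqrt N+\bar\nu\,\delta(A)+C_1Ne^{-\alpha^2N/4}\le\Gamma+C\sqrt N.\qedhere
\]
\end{proof}

\appendix

\section{Results on the auxiliary stopping game}\label{app:A}

For $\beta\ge1$, let $\psi_\beta(x):=(x+M)^\beta$, where $M=M(\beta,\Lambda,\theta)\ge1$ is so large that
\begin{equation}\label{eq:psi}
\Lambda\big(\psi_\beta(x+1)-\psi_\beta(x)\big)\le\tfrac\theta2\,\psi_\beta(x),\qquad x\ge0 .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $f_1,f_2$ have at most polynomial growth, with $f_1(0,\cdot)\le f_2(0,\cdot)$. If $\HH_\nu f_1\ge\HH_\nu f_2$ at every point where $f_1>f_2$, then $f_1\le f_2$.
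\end{lemma}

\begin{proof}
Suppose that $f:=f_1-f_2$ is positive somewhere. For large $\beta$ and small $\varepsilon>0$, the function $f-\varepsilon\psi_\beta$ attains a positive maximum at some $(x,i)$ with $x\ge1$. At this point
\begin{gather*}
f(x,i)>\varepsilon\psi_\beta(x),\qquad f(x-1,i)\le f(x,i),\qquad\sum_jq_{ij}f(x,j)\le0,\\
f(x+1,i)-f(x,i)\le\varepsilon\big(\psi_\beta(x+1)-\psi_\beta(x)\big).
\end{gather*}
Since $f(x,i)\ge f(x-1,i)^+$, the positive part in $\HH_\nu f_1(x,i)$ is at least as large as the one in $\HH_\nu f_2(x,i)$. By \eqref{eq:psi} and $d'\ge\theta$,
\[
\HH_\nu f_1(x,i)-\HH_\nu f_2(x,i)\le-\varepsilon\theta\psi_\beta(x)/2<0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:game}]
\textbf{Step 1: Existence, uniqueness and (1).} Uniqueness follows from Lemma \ref{lem:comp}. Set $c(x,i):=\lambda(i)+d(x,i)+|q_{ii}|+\mu(i)$. Define $\mathcal Tf:=f+\HH_\nu f/c$ for $x\ge1$, and $\mathcal Tf(0,\cdot):=0$. Then
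\begin{align*}
c(x,i)\,\mathcal Tf(x,i)={}&h'(x,i)+\lambda(i)f(x+1,i)+d(x-1,i)f(x-1,i)+\sum_{j\ne i}q_{ij}f(x,j)\\
&+\min\big\{\mu(i)f(x,i),\max\{\nu,\mu(i)f(x-1,i)\}\big\},
\end{align*}
so $\mathcal T$ preserves the order. We have $\mathcal T0=h'/c>0$ for $x\ge1$. The function $\bar f:=(2\Lambda/\theta)\psi_r$ satisfies $\HH_\nu\bar f\le h'-\Lambda\psi_r\le0$, by \eqref{eq:psi}. Hence $\mathcal T^n0$ increases to a solution $v^\nu\le\bar f$, which is positive for $x\ge1$.

\textbf{Step 2: Proof of (2).} Write $v=v^\nu$ and $w(x,i):=v(x+1,i)$. Omitting the regime, for $x\ge1$ we have
\begin{align*}
\HH_\nu w(x)&=\HH_\nu w(x)-\HH_\nu v(x+1)\\
&=\big[h'(x)-h'(x+1)\big]-d'(x)\big[v(x)-w(x)\big]-\big[d'(x)-d'(x+1)\big]w(x).
\end{align*}
Since $h$ is convex, $d$ is concave and $w\ge0$, this is nonpositive wherever $v>w$. Also $v(0)=0\le w(0)$, so Lemma \ref{lem:comp} gives $v\le w$. If $\nu\le\tilde\nu$, then $\HH_{\tilde\nu}v^\nu\ge\HH_\nu v^\nu=0$, and the same lemma gives $v^\nu\le v^{\tilde\nu}$.

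\textbf{Step 3: Proof of (3).} Let $0<\nu<\tilde\nu$ and $t:=\tilde\nu/\nu$. Apart from the term $h'$, the operator is positively homogeneous in the pair $(\nu,f)$. Therefore
\[
\HH_{\tilde\nu}(tv^\nu)=(1-t)h'\le-(t-1)/\Lambda .
\]
Subtracting $\varepsilon\one_{\{x\ge1\}}$ from a function increases $\HH_{\tilde\nu}$ by at most $(d'+\mu)\varepsilon\le2\Lambda\varepsilon$; at $x=1$ we use here that $d(0,i)=0$. With $\varepsilon:=(t-1)/(2\Lambda^2)$, Lemma \ref{lem:comp} and Step 2 give
\[
v^\nu\le v^{\tilde\nu}\le tv^\nu-\varepsilon\qquad\text{for }x\ge1 .
\]
This proves both the continuity and the strict monotonicity of $v^\nu/\nu$.
\end{proof}

\section{Proof of Proposition \ref{prop:two}}\label{app:B}

We fix an arm and omit $k$. We write $Z=Z^{k,A}$ and $Z'=Z^{k,A'}$, and we let $\mathsf D$ be the event that the arm is denied for $A$.

\subsection{Finite arms}
\textbf{Step 1: Proof of (1).} Run two copies of the arm under the rule $A$, from the levels $x$ and $y$ and the common regime $i$. Let $T(x,y,i)$ be the expected first time at which the first copy is not above the second. Thus $T=0$ for $x\le y$.

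We first check that $T$ is finite. By Assumption \ref{ass:F}(3), some state $(x^*,i^*)$ can be reached from every state. Copies at different levels use different Poisson measures. Hence, with positive probability, the first copy travels to level $x^*$ while the second stays still, and then the second travels to $x^*$ while the first stays still, unless they have met earlier. Since the chain is finite, $T<\infty$. There are finitely many types and sets $A_k$, so $T\le C$. Copies which follow the same rule never cross, and therefore $T$ is nondecreasing in $x$.

Now consider the drift of $T(X,Z,Y)$. Suppose first that $X>Z$. If the index policy applies to $X$ the action prescribed by $A$, the drift is $-1$. If it activates the arm outside $A$, the drift is at most $-1$, by \eqref{eq:push} and the monotonicity of $T$. In the remaining case $\mathsf D$ occurs, and the drift is at most $-1+C$.

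If $X=Z$, a jump can lead to $X>Z$ only when $Z$ is active and $X$ is passive, that is, on $\mathsf D$. If $X<Z$, the drift is zero. Altogether, the drift is at most $-\one_{\{X>Z\}}+C\one_{\mathsf D}$. It has mean zero, which proves (1).

\textbf{Step 2: Proof of (2).} Let $w$ be a value of $W$, and consider the consecutive rules $E:=\{W>w\}$ and $E':=\{W\ge w\}$. For small $\varepsilon>0$ we also have $E=\{W>w+\varepsilon\}$. Apply \eqref{eq:lagr} to both rules at the prices $w$ and $w+\varepsilon$, and subtract. This gives
\[
\varepsilon\big(D(E')-D(E)\big)=\sum_{z\in E'\setminus E}\pi^{E'}(z)\,|B^{w+\varepsilon}(z)| ,
\]
where $B^{w+\varepsilon}\ne0$ on $E'\setminus E$. Hence $D(E')\ge D(E)$. If equality holds, then $\pi^{E'}(E'\setminus E)=0$. In that case the two rules agree on the support of $\pi^{E'}$, so $\pi^E=\pi^{E'}$ by uniqueness of the invariant law.

We pass from $A$ to $A'$ through consecutive rules. It follows that $D(A')\ge D(A)$, and that equality forces $\pi^A(A'\setminus A)=0$. There are only finitely many pairs of rules and finitely many types, so (2) holds for a suitable $L$.

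\subsection{Queues}
\textbf{Step 1: Proof of (1).} Consider the drift of $(X-Z)^+$. It is zero if $X<Z$. If $X\ge Z$, it is at most $-\theta(X-Z)$, plus $\Lambda$ in case $Z$ is active and $X$ is passive. In that case $\mathsf D$ occurs, because $A_k$ is an upper set. Taking means, we find
\[
\theta\,\PP(X>Z)\le\theta\,\E(X-Z)^+\le\Lambda\,\PP(\mathsf D).
\]

\textbf{Step 2: Proof of (2).} We may assume that $A\ne A^\sharp$, so that $A=A(\nu,l)$ with $0<\nu\le\bar\nu$. On $A'_k\subset\{W>0\}$ we have $x\ge1$ and $\mu\ge\Lambda^{-1}$. By \eqref{eq:order}, $Z'\le Z$. We again omit the regime from the notation. The drift of $Z-Z'$ has mean zero, so
\[
\E\big[\mu(\one_{\{Z'\in A'\}}-\one_{\{Z\in A\}})\big]=\E\big[d(Z)-d(Z')\big]\le\Lambda\,\E(Z-Z').
\]
Moreover, $\one_{\{Z'\in A'\}}\ge\one_{\{Z\in A'\}}-(Z-Z')$. Using $h'\ge\Lambda^{-1}$, we obtain
\[
\Lambda^{-1}\pi^A(A'\setminus A)\le\E\big[\mu\one_{\{Z\in A'\setminus A\}}\big]\le2\Lambda\,\E(Z-Z')\le2\Lambda^2\big(H(A)-H(A')\big).
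\]
By \eqref{eq:lagr} at the price $\nu$, we have $H(A)-H(A')\le\nu(D(A')-D(A))$. In particular $D(A')\ge D(A)$, and
\[
\pi^A(A'\setminus A)\le2\Lambda^3\bar\nu\,\big(D(A')-D(A)\big).
\]
The proposition holds with $L:=\max\{1,\Lambda/\theta,2\Lambda^3\bar\nu\}$. \qed

\end{document}
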